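\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{defn}[theorem]{Definition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[2]{\lVert #1\rVert_{#2}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[Reacting ions without detailed balance]{Reacting ions in a planar domain without detailed balance: global existence, universal bounds and a Liouville theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove global existence and uniqueness for the two-dimensional Nernst--Planck--Poisson system with reactions of at most second order that control the mass and conserve the charge. The number of species, the valences, the diffusivities and the size of the data are arbitrary. The existing theory for general second order networks rests on detailed balance, whereas here the reactions may be irreversible and no free energy is assumed. The concentrations obey a bound $A(1+1/t)$ in which $A$ depends on the solution only through its mass, and we show that this bound fails for every order above two. The difficulty is that both the reactions and the electric drift are critical with respect to the mass. We overcome it with a Liouville theorem for ancient solutions in the plane and the half-plane.
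\end{abstract}
\maketitle

\section{Introduction}
This paper concerns a mixture of $N$ chemical species which diffuse, react, and migrate in the electric field that they generate. We ask whether the concentrations stay bounded when nothing is known about the reactions beyond their order and the balance of mass and charge. Let $\Omega\subset\R^2$ be a bounded domain with smooth boundary and outer unit normal $\nu$. The concentrations $c=(c_1,\dots,c_N)$ and the potential $\Phi$ satisfy the electro-reaction-diffusion system
\begin{equation}\label{eq:model}
\begin{aligned}
\partial_t c_i-D_i\Div(\nabla c_i+z_ic_i\nabla\Phi)&=f_i(x,t,c)&&\text{in }\Omega,\\
-\Delta\Phi&=\rho+\rho_0&&\text{in }\Omega,\\
(\nabla c_i+z_ic_i\nabla\Phi)\cdot\nu&=0&&\text{on }\partial\Omega,\\
\mathcal B\Phi&=\varphi&&\text{on }\partial\Omega,
\end{aligned}
\end{equation}
where $\rho:=\sum_i z_ic_i$ is the density of mobile charge. The diffusivities $D_i>0$ and valences $z_i\in\R$ are constants, $\rho_0\in L^\infty(\Omega)$ is a fixed charge and $\varphi$ is a smooth function on $\partial\Omega$. The operator $\mathcal B$ is either the Dirichlet operator $\mathcal B\Phi=\Phi$ or the Robin operator $\mathcal B\Phi=\partial_\nu\Phi+\tau\Phi$ with a constant $\tau>0$.

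Fix molecular masses $m_i$, in units such that $m_i\geq1$, and let $n:=\sum_i m_ic_i$ be the mass density. The functions $f_i$ are measurable in $(x,t)$ and locally Lipschitz in $c\in[0,\infty)^N$, uniformly in $(x,t)$. Our only structural assumption is that, for some $K\geq 0$,
\begin{equation}\label{eq:ass}
f_i\geq-Kc_i(1+n),\qquad \sum_i m_if_i\leq K(1+n),\qquad \Big|\sum_i z_if_i\Big|\leq K(1+n).
\end{equation}
The first inequality holds for every mass action network whose reactions have order at most two. The other two express control of mass and conservation of charge, up to lower order terms. The first two together imply $|f_i|\leq K(1+n)^2$.

Two separate theories bear on \eqref{eq:model}. The first uses the free energy. When $f=0$ it gives global solutions in two dimensions, see Biler, Hebisch and Nadzieja \cite{BHN} and, for many species and coupling to a fluid, \cite{BFS,CI}. Reactions were included by Gajewski and Gr\"oger \cite{GG} and by Glitzky and H\"unlich \cite{GH}, whose work is the closest to ours. They obtain global bounds in two dimensions for reversible networks with at most quadratic source terms. They allow heterogeneous materials, which we do not, but they need detailed balance so that the reactions dissipate the free energy. In higher dimensions, global weak solutions for bounded reaction terms are constructed in \cite{BFPR}. Under \eqref{eq:ass} alone, the reactions can produce free energy at a rate of order $K\int n^2$. This has the same scaling as the dissipation and cannot be absorbed when the mass is large.

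The second theory treats uncharged species with control of mass; see the survey \cite{Pierre}. There, quadratic systems have global bounded solutions. This was shown first in two dimensions \cite{GV,CDF}, then in all dimensions \cite{CGV,Souplet,FMT}, and Fellner, Morgan and Tang \cite{FMT} need no entropy. The proofs in all dimensions exploit the inequality $\partial_tn\leq\Delta(an)$, where $a$ lies between the extreme diffusivities. For ions this inequality acquires the term
\[
\Div\Big(\sum_i m_iD_iz_ic_i\nabla\Phi\Big),
\]
which is again critical. It cannot be handled by its size alone, because reversing the sign in the Poisson equation gives the Keller--Segel system, whose solutions can blow up \cite{JL}.

To our knowledge, it has therefore been open whether \eqref{eq:model} is globally solvable for general second order kinetics without detailed balance. We show that it is. The reason is that a concentrated cluster of ions must leak: it cannot confine the species whose sign agrees with that of its net charge, and if it is neutral it can confine none.

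\subsection{Weak formulation of the problem}
For bounded $c(t)$, the potential $\Phi(t)\in W^{2,4}(\Omega)\subset C^1(\overline\Omega)$ is determined by the second and fourth lines of \eqref{eq:model}. We may thus regard $c$ as the only unknown.

\begin{defn}
A weak solution of \eqref{eq:model} on $[0,T)$ is a non-negative function $c$ such that, for every $T'<T$ and every $i$,
\[
c_i\in L^\infty(\Omega\times(0,T'))\cap L^2(0,T';H^1(\Omega)),\qquad \partial_tc_i\in L^2(0,T';H^1(\Omega)^*),
\]
and for almost every $t$,
\[
\langle\partial_tc_i,\eta\rangle+D_i\int_\Omega(\nabla c_i+z_ic_i\nabla\Phi)\cdot\nabla\eta=\int_\Omega f_i(x,t,c)\eta\qquad\text{for all }\eta\in H^1(\Omega).
\]
\end{defn}

Weak solutions are H\"older continuous for $t>0$ (see Appendix \ref{sec:prelim}). Throughout, we call $\int n(t)$ the \emph{mass} and write
\[
Y(t):=\norm{n(t)}{L^\infty}.
\]
All constants may depend on $N$, $D_i$, $z_i$, $m_i$, $K$ and, where relevant, on $\Omega$, $\mathcal B$, $\rho_0$, $\varphi$.

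\subsection{Main results}
The central result is an a priori estimate, proved in \S\ref{sec:bounds}.

\begin{theorem}[Universal bound]\label{thm:bound}
For every $M>0$ there is a constant $A(M)$ with the following property. If $f$ satisfies \eqref{eq:ass} and $c$ is a weak solution on $[0,T)$ whose mass never exceeds $M$, then
\begin{equation}\label{eq:universal}
\norm{n(t)}{L^\infty(\Omega)}\leq A(M)\Big(1+\frac1t\Big)\qquad\text{for }0<t<T.
\end{equation}
\end{theorem}

The rate $1/t$ is that of the heat kernel. The constant depends on $f$ only through $K$, and it does not involve the initial entropy or electrostatic energy.

\begin{theorem}[Global existence]\label{thm:global}
Assume \eqref{eq:ass}. For every non-negative initial value in $L^\infty(\Omega)^N$, the system \eqref{eq:model} has a unique weak solution on $[0,\infty)$. If $\sum_i m_if_i\leq0$, then \eqref{eq:universal} holds for all $t>0$ with $M$ equal to the initial mass.
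\end{theorem}
\begin{proof}
Lemma \ref{lem:local} gives a unique maximal solution, which is unbounded if its existence time is finite. Taking $\eta=m_i$ and summing, we obtain $\frac{d}{dt}\int_\Omega n\leq K\int_\Omega(1+n)$. Hence the mass is bounded on bounded time intervals, and it is non-increasing if $\sum_i m_if_i\leq0$. Now apply Theorem \ref{thm:bound}.
\end{proof}

For uncharged species with $\sum_i m_if_i=0$, the function $\sum_i m_iD_ic_i$ is constant in any steady state. Steady states are then bounded in terms of their mass, whatever the order of the reactions. For ions, order two is the exact limit, as we prove in \S\ref{sec:optimal}.

\begin{theorem}[Optimality of the order]\label{thm:optimal}
Let $\Omega$ be the unit disc, $\mathcal B\Phi=\Phi$, $\varphi=0$, $\rho_0=0$, $N=3$, $z=(1,-1,-2)$ and $m_i=1$. For each $\gamma>0$ there are constants $D_i$, $K$, $M$ such that the following holds for all small $\lambda>0$. There is a reaction term $f=f(x,c)$, locally Lipschitz in $c$, with
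\[
|f_i|\leq K\min(n^2,\,c_in^{1+\gamma}),\qquad\sum_i f_i=\sum_i z_if_i=0,
\]
for which \eqref{eq:model} has a positive steady state with $\int_\Omega n\leq M$ and $\norm{n}{L^\infty(\Omega)}\geq\lambda^{-2}$.
\end{theorem}

\begin{remark}
Several of our tools are borrowed. Deducing a universal bound from a Liouville theorem by a doubling argument follows Pol\'a\v cik, Quittner and Souplet \cite{PQS}. Passing to a minimal counterexample and proving that it is compact modulo symmetries is the strategy of Kenig and Merle \cite{KM}. Testing with the reciprocal of the solution goes back to Moser \cite{Moser}. The step specific to ions is Lemma \ref{lem:leak}.
\end{remark}

\subsection{Application to gas discharges}
Reaction schemes for weakly ionised gases are usually irreversible. A typical one involves electrons $e$, atoms $X$, excited atoms $X^*$ and ions $X^\pm$:
\begin{gather*}
e+X\to2e+X^+,\qquad e+X\to e+X^*,\qquad 2X^*\to e+X+X^+,\\
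e+X\to X^-,\qquad e+X^+\to X,\qquad X^++X^-\to2X.
\end{gather*}
Give $e$ the mass $1$, give $X$ and $X^*$ a mass $m\geq2$, and give $X^\pm$ the mass $m\mp1$. Every reaction is then of second order and conserves mass and charge. Theorem \ref{thm:global} yields a global, uniformly bounded solution for all diffusivities and all non-negative bounded measurable rate coefficients.

\subsection{Outline of the paper}
In \S\ref{sec:rescaling} we solve the system locally in time and identify the limits of rescaled solutions. In \S\ref{sec:liouville} we prove that every such limit vanishes. Theorem \ref{thm:bound} is deduced in \S\ref{sec:bounds} and Theorem \ref{thm:optimal} is proved in \S\ref{sec:optimal}. Some remaining questions are listed in \S\ref{sec:conclusion}. Appendix \ref{sec:prelim} states the standard estimates that we use.

\section{Local existence and rescaling}\label{sec:rescaling}

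\subsection{Local existence}
\begin{lem}\label{lem:local}
For non-negative bounded initial data there is a unique weak solution on a maximal interval $[0,T)$. If $T<\infty$, then $Y$ is unbounded on $[0,T)$.
\end{lem}
\begin{proof}
Replace $f_i(x,t,c)$ by $f_i(x,t,c^+)$. By uniqueness for the linear heat equation, the weak formulation is equivalent, for bounded $c$, to
\[
c_i(t)=e^{tD_i\Delta}c_i(0)+\int_0^te^{(t-s)D_i\Delta}\big(D_iz_i\Div(c_i\nabla\Phi)+f_i\big)(s)\,ds.
\]
The map $c(t)\mapsto\nabla\Phi(t)$ is affine and continuous on $L^\infty(\Omega)$. By \eqref{eq:semigroup}, the right hand side is therefore a contraction on a ball of $L^\infty(\Omega\times(0,T_0))^N$, where $T_0$ depends only on a bound for the initial data. This gives existence, uniqueness and the continuation criterion. By \eqref{eq:ass}, $f_i(x,t,c^+)\geq0$ wherever $c_i<0$. Testing with $\min(c_i,0)$ and using Gronwall's lemma shows that $c_i\geq0$.
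\end{proof}

\subsection{Ancient flows}
The scaling $c\mapsto\lambda^2c(\lambda x,\lambda^2t)$ preserves the mass. Since $f$ has no particular form, the limits of rescaled solutions remember it only through inequalities. Let $H$ be the plane $\R^2$ or the half-plane $\R^2_+=\{x_2>0\}$. We denote by $E[\sigma]$ the electric field generated in $H$ by a charge density $\sigma$, the boundary of the half-plane being held at potential zero; see \eqref{eq:field}.

\begin{defn}\label{def:flow}
An \emph{ancient flow} on $H$ is a bounded continuous function $c\colon\overline H\times(-\infty,0]\to[0,\infty)^N$, with bounded mass and with $\nabla c\in L^2_{\rm loc}(\overline H\times(-\infty,0])$, such that
\begin{equation}\label{eq:flow}
\iint -c_i\partial_t\eta+D_i(\nabla c_i-z_ic_iE)\cdot\nabla\eta=\iint F_i\eta\qquad\text{for all }\eta\in C^1_c(\overline H\times(-\infty,0)).
\end{equation}
Here $E(t)=E[\rho(t)]$, and the $F_i$ are measurable functions satisfying
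\begin{equation}\label{eq:F}
F_i\geq-Kc_in,\qquad\sum_i m_iF_i\leq0,\qquad\sum_i z_iF_i=0.
\end{equation}
The flow is \emph{conservative} if $\sum_i m_iF_i=0$, and \emph{non-trivial} if $Y(0)>0$.
\end{defn}

Note that \eqref{eq:F} implies $|F_i|\leq Kn^2$. The class of ancient flows is invariant under the scaling, under translations that preserve $H$, and under restriction to $(-\infty,t_0]$ followed by a shift in time.

\begin{lem}\label{lem:basic}
Let $c$ be an ancient flow of mass at most $M$.
\begin{enumerate}
\item The function $Y$ is continuous. On bounded time intervals $c_i\in L^2(H^1(H))$, $\partial_tc_i\in L^2(H^1(H)^*)$ and $\frac d{dt}\int_Hc_i=\int_HF_i$. In particular, the mass is non-increasing and the charge $Q:=\int_H\rho$ is constant.
\item There is $\theta=\theta(M)>0$ such that, whenever $0<y<Y(0)/(2N)$,
\begin{equation}\label{eq:slow}
Y(t)\geq y\qquad\text{for }-\theta/y\leq t\leq0.
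\end{equation}
In particular, $Y$ is everywhere positive if $c$ is non-trivial.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The field $E$ is bounded by \eqref{eq:fieldbound}. Hence $c$ is uniformly H\"older continuous, and $c_i$, $c_iE$, $F_i$ are bounded in $L^1\cap L^\infty$ uniformly in time. The assertions follow by testing with $c_i\zeta^2$ and with $\zeta$, where $\zeta$ is a radial cutoff function whose radius tends to infinity.

(2) Suppose $Y(t_0)<y$. Duhamel's formula, \eqref{eq:semigroup} and \eqref{eq:fieldbound} give
\[
Y(t)\leq Ny+C(M)\int_{t_0}^t\big((t-s)^{-1/2}Y(s)^{3/2}+Y(s)^2\big)\,ds\qquad\text{for }t_0\leq t\leq 0.
\]
If $\theta$ is small, continuity of $Y$ implies that $Y(t)\leq2Ny$ as long as $t\leq t_0+\theta/y$. Since $Y(0)>2Ny$, we must have $t_0<-\theta/y$.
\end{proof}

\subsection{Compactness}
For a weak solution or an ancient flow, we call a time $t$ with $Y(t)>0$ \emph{$L$-regular} if the solution is defined on $[t-L/Y(t),t]$ and
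\[
Y(s)\leq2Y(t)\qquad\text{for all }s\in[t-L/Y(t),t].
\]

\begin{lem}[Doubling]\label{lem:doubling}
Suppose that $Y(t)>0$ and that $Y$ is defined and bounded on $[t-2L/Y(t),t]$. Then this interval contains an $L$-regular time $t'$ with $Y(t')\geq Y(t)$.
\end{lem}
\begin{proof}
Put $t_0=t$. If $t_j$ is not $L$-regular, choose $t_{j+1}\in[t_j-L/Y(t_j),t_j]$ with $Y(t_{j+1})>2Y(t_j)$. The lengths $L/Y(t_j)$ sum to less than $2L/Y(t)$, so we never leave the interval. The process stops because $Y$ is bounded there.
\end{proof}

\begin{lem}[Zooming in]\label{lem:zoom}
Let $c^j$ have mass at most $M$ and be either
\begin{enumerate}
\item[(a)] ancient flows on a fixed $H$, or
\item[(b)] weak solutions of \eqref{eq:model} with reaction terms $f^j$ satisfying \eqref{eq:ass}.
\end{enumerate}
Let $t_j$ be a $j$-regular time for $c^j$ and set $\lambda_j:=Y_j(t_j)^{-1/2}$. In case {\rm(b)} assume that $\lambda_j\to0$. Then there are points $a_j$ and rotations $O_j$, with $O_j=\mathrm{Id}$ in case {\rm(a)}, such that a subsequence of
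\[
\tilde c^j(x,t):=\lambda_j^2c^j(a_j+\lambda_jO_jx,\,t_j+\lambda_j^2t)
\]
converges locally uniformly, and the rescaled reaction terms converge weakly-$*$. The limit has mass at most $M$ and is one of the following:
\begin{itemize}
\item a non-trivial ancient flow on $\R^2$;
\item a non-trivial ancient flow on $\R^2_+$, in which case the $a_j$ are boundary points;
\item the restriction to $\R^2_+$ of a non-trivial ancient flow on $\R^2$. This occurs only in case {\rm(b)} with the Robin condition.
\end{itemize}
\end{lem}
\begin{proof}
Choose $x_j$ with $n^j(x_j,t_j)\geq Y_j(t_j)/2$, and let $d_j$ be its distance from the boundary, with $d_j=\infty$ in the plane. If $d_j/\lambda_j\to\infty$ along a subsequence, put $a_j=x_j$; the rescaled domains then exhaust $\R^2$. Otherwise let $a_j$ be a nearest boundary point and let $O_je_2$ be the inner normal there. The rescaled domains are then mapped locally onto $\R^2_+$ by diffeomorphisms tending to the identity in $C^2_{\rm loc}$, and we understand convergence through these maps.

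On $[-j,0]$ we have $\tilde n^j\leq2$, and the mass is at most $M$. In case (a), the rescaled fields $\tilde E^j(t)$ are therefore bounded in $W^{1,4}$. In case (b), write $\Phi^j=\Phi_0+\Psi^j$, where $\Phi_0$ is the potential corresponding to $\rho=0$. The contribution of $\Phi_0$ to the rescaled field is $O(\lambda_j)$ in $L^\infty$. The remaining part $\tilde E^j:=-\lambda_jO_j^T\nabla\Psi^j$, evaluated at $a_j+\lambda_jO_jx$, satisfies
\[
\norm{\tilde E^j}{L^4}+\norm{\nabla\tilde E^j}{L^4}=\lambda_j^{1/2}\norm{\nabla\Psi^j}{L^4(\Omega)}+\lambda_j^{3/2}\norm{\nabla^2\Psi^j}{L^4(\Omega)}\leq C(M)
\]
by \eqref{eq:elliptic}. In both cases, the fields and the rescaled reaction terms $\tilde F^j_i$ are uniformly bounded. The De Giorgi--Nash estimate makes the $\tilde c^j$ equicontinuous on compact sets, and the local energy estimate bounds their gradients in $L^2_{\rm loc}$. Along a subsequence, $\tilde c^j\to c$ locally uniformly and $\tilde F^j\to F$ weakly-$*$. The limit has mass at most $M$ by Fatou's lemma, and $Y(0)\geq1/2$ by the choice of $a_j$. The inequalities
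\[
\tilde F^j_i\geq-K\tilde c^j_i(\lambda_j^2+\tilde n^j),\qquad \max\Big(\sum_i m_i\tilde F^j_i,\ \Big|\sum_i z_i\tilde F^j_i\Big|\Big)\leq K\lambda_j^2(\lambda_j^2+\tilde n^j),
\]
in which $\lambda_j$ is replaced by $0$ in case (a), give \eqref{eq:F} in the limit.

It remains to identify the field. Fix $t$. The sequence $\tilde E^j(t)$ is precompact for local uniform convergence. Any limit point lies in $W^{1,4}$, is curl free and has divergence $\rho(t)$. In the Dirichlet case its tangential component vanishes on $\partial\R^2_+$. By the uniqueness statement in Appendix \ref{sec:prelim}, it equals $E[\rho(t)]$ in the plane and in the Dirichlet half-plane. In the Robin case, \eqref{eq:elliptic} gives $|\tilde E^j\cdot\nu|=\lambda_j\tau|\Psi^j|\leq C(M)\lambda_j^{1/2}$, so the normal component of the limit vanishes. By reflection, the limit is then the field generated in $\R^2$ by the even extension of $\rho(t)$.

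Thus the fields converge for each $t$, and we may pass to the limit in the weak formulation by dominated convergence. In the Robin half-plane we extend $c$ and $F$ evenly.
\end{proof}

\section{The Liouville theorem}\label{sec:liouville}

\begin{theorem}[Liouville]\label{thm:liouville}
There is no non-trivial ancient flow on $\R^2$ or on $\R^2_+$.
\end{theorem}

The proof is to be read first for $H=\R^2$ and then for $H=\R^2_+$. In the second reading the result for the plane is known. Hence in both cases Lemma \ref{lem:zoom}(a) produces a non-trivial flow on $H$ itself. We suppose that a non-trivial flow on $H$ exists and proceed as follows.
\begin{itemize}
\item \textsc{Step 1.} Find a non-trivial conservative flow of least mass.
\item \textsc{Step 2.} Show that at every time it consists of a single cluster of size $Y(t)^{-1/2}$.
\item \textsc{Step 3.} Show that such a cluster leaks at a definite rate.
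\item \textsc{Step 4.} Contradict the finiteness of the mass.
\end{itemize}

\subsection{A flow of least mass}
\begin{lem}\label{lem:minimal}
There is a non-trivial conservative flow on $H$ whose mass $M_*>0$ is the least among all such flows.
\end{lem}
\begin{proof}
Take any non-trivial flow. By Lemma \ref{lem:doubling} it has $j$-regular times $t_j\leq-j$. Since its mass is bounded, Lemma \ref{lem:basic}(1) shows that $\sum_i m_iF_i\leq 0$ is integrable on $H\times(-\infty,0)$. Therefore
\[
\int_{-\infty}^{t_j}\int_H\Big|\sum_i m_iF_i\Big|\to0.
\]
This integral is scale invariant, so Lemma \ref{lem:zoom} yields a non-trivial conservative flow.

Conservative flows have constant mass. Let $M_*$ be the infimum of the masses of the non-trivial ones, and apply Lemmas \ref{lem:doubling} and \ref{lem:zoom} to a minimising sequence. The limit is non-trivial and conservative, and its mass is at most $M_*$.
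\end{proof}

For the rest of this section, $c$ denotes this flow.

\subsection{Tightness}
Any loss of mass under zooming would contradict minimality. This settles the next lemma at regular times, and the remaining times are reached from the last regular one.

\begin{lem}\label{lem:tight}
For every $\epsilon>0$ there is $R\geq1$ such that for each $t\leq0$ there is a point $a(t)$, lying on $\partial H$ if $H=\R^2_+$, with
\[
\int_{H\setminus B(a(t),\,RY(t)^{-1/2})}n(t)\leq\epsilon.
\]
\end{lem}
\begin{proof}
We first claim that there are $L$ and $R_0$ such that the conclusion holds with $(\epsilon/2,R_0)$ at every $L$-regular time. If not, there are $j$-regular times $t_j$ at which it fails with $(\epsilon/2,j)$. Apply Lemma \ref{lem:zoom} with $c^j=c$. Every ball centred at the origin carries mass at most $M_*-\epsilon/2$ for the limit at time $0$. The limit is non-trivial and conservative, so this contradicts the definition of $M_*$.

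Now let $t$ be arbitrary, and rescale so that $Y(t)=1$. The set of $L$-regular times is closed, since $Y$ is continuous and positive. By Lemma \ref{lem:doubling} it contains some $t''\in[t-2L,t]$ with $Y(t'')\geq1$. Let $t'\in[t'',t]$ be the last $L$-regular time not exceeding $t$. Then
\begin{equation}\label{eq:last}
Y(t')\geq\frac12\qquad\text{and}\qquad Y(s)\leq\frac{2L}{s-t'}\quad\text{for }t'<s\leq t.
\end{equation}
Indeed, if $Y(t')<1/2$, then $t''\in[t'-L/Y(t'),t']$, and regularity of $t'$ would give $Y(t'')<1$. For the second inequality, Lemma \ref{lem:doubling} gives an $L$-regular time in $[s-2L/Y(s),s]$, and that time cannot exceed $t'$.

Put $a(t):=a(t')$. For $r\geq2R_0$, let $\zeta$ be a standard radial cutoff function equal to $1$ on $B(a(t),r)$ and supported in $B(a(t),2r)$. In the half-plane $\partial_\nu\zeta=0$, because the centre lies on the boundary. As $c$ is conservative, \eqref{eq:flow} and \eqref{eq:fieldbound} give
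\[
\Big|\frac d{ds}\int_Hn\zeta\Big|=\Big|\sum_i m_iD_i\int_Hc_i(\Delta\zeta+z_iE\cdot\nabla\zeta)\Big|\leq C(M_*)\Big(\frac1{r^2}+\frac{Y(s)^{1/2}}r\Big).
\]
We integrate from $t'$ to $t$, using \eqref{eq:last} and $t-t'\leq2L$, to obtain
\[
\int_Hn(t)\zeta\geq M_*-\frac\epsilon2-C(M_*)L\Big(\frac1{r^2}+\frac1r\Big).
\]
It suffices to take $r$ large, independently of $t$, and $R=2r$.
\end{proof}

\subsection{The cluster leaks}
We select the species that the cluster does not attract from a distance. In the plane put
\[
I:=\{i: z_iQ\geq0\},
\]
where $Q$ is the constant total charge. In the half-plane the charge of the cluster is cancelled by its image, and we put $I:=\{1,\dots,N\}$. There is $\mu>0$ such that
\begin{equation}\label{eq:mu}
\max_{i\in I}\int_Hc_i(t)\geq\mu\qquad\text{for all }t\leq0.
\end{equation}
If $I$ contains all indices, this holds because the mass is $M_*$. Otherwise $Q\neq0$, and it follows from $\sum_{i\in I}|z_i|\int_H c_i\geq|Q|$. For $k>0$ define
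\[
G_k(t):=\sum_{i\in I}\int_H\log\Big(1+\frac{c_i(t)}k\Big).
\]

\begin{lem}\label{lem:leak}
Each $G_k$ is locally absolutely continuous. There is $\kappa>0$ such that, for every $k>0$,
\[
G_k'(t)\geq1\qquad\text{for almost every $t$ with }k\leq\kappa Y(t).
\]
\end{lem}
\begin{proof}
Set
\[
g_i:=\log\Big(1+\frac{c_i}k\Big),\qquad h_i:=g_i-\frac{c_i}{k+c_i}.
\]
Then $0\leq h_i\leq g_i$ and $\nabla h_i=\frac{c_i}{k+c_i}\nabla g_i$. In particular $|\nabla h_i|\leq|\nabla g_i|$, and $h_i\in W^{1,1}(H)\cap H^1(H)$ for almost every $t$. The function $1/(k+c_i)$ is the sum of a constant and an element of $H^1(H)$, so Lemma \ref{lem:basic}(1) allows us to test with it. This gives absolute continuity and, since $F_i/(k+c_i)\geq-Kn$,
\begin{equation}\label{eq:Gprime}
G_k'\geq\sum_{i\in I}D_i\Big(\norm{\nabla g_i}{L^2}^2-z_i\int_HE\cdot\nabla h_i\Big)-NKM_*.
\end{equation}

The right hand side is unchanged if $c$ is rescaled and $k$ is replaced by $\lambda^2k$. We may therefore assume that $Y(t)=1$ and $k\leq\kappa\leq1/2$. With $\Lambda:=\log(1/k)$ we then have $0\leq h_i\leq2\Lambda$. Let $\epsilon\in(0,\mu/2]$ be a number to be chosen, take $R$ from Lemma \ref{lem:tight}, and put $B:=H\cap B(a(t),R)$. Below, $C$ may depend on $M_*$ but not on $\epsilon$, $R$, $k$ or $t$. Note that $\norm{\rho}{L^2(H)}\leq C$ and $\norm{\rho}{L^1(H\setminus B)}\leq C\epsilon$.

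\smallskip\noindent\textsc{Step A} (\emph{the drift}). We show that for $i\in I$,
\begin{equation}\label{eq:drift}
-z_i\int_HE\cdot\nabla h_i\geq-CR\norm{\nabla g_i}{L^2}-C\epsilon\Lambda.
\end{equation}
In the plane, let $\bar h_i$ be the mean of $h_i$ over $B$. Then
\[
-z_i\int_{\R^2}E\cdot\nabla h_i=z_i\int_{\R^2}\rho h_i=z_iQ\bar h_i+z_i\int_B\rho(h_i-\bar h_i)+z_i\int_{\R^2\setminus B}\rho(h_i-\bar h_i).
\]
The first term is non-negative by the definition of $I$. The second is at most $CR\norm{\nabla h_i}{L^2}$ in absolute value by Poincar\'e's inequality, and the third is at most $C\epsilon\Lambda$ in absolute value.

In the half-plane, write $E=E[\rho\mathbf 1_B]+E[\rho\mathbf 1_{H\setminus B}]$. Applying \eqref{eq:energy} to the first field and \eqref{eq:image} to the second gives \eqref{eq:drift}.

\smallskip\noindent\textsc{Step B} (\emph{the diffusion}). By \eqref{eq:mu}, some $i\in I$ has $\int_Bc_i\geq\mu/2$. Put $b:=\mu/(4\pi R^2)$. The part of $B$ where $c_i<b$ contributes at most $\mu/4$ to this integral, and $c_i\leq1$. Together with Chebyshev's inequality, this gives
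\[
|\{c_i\geq b\}|\geq\frac\mu4,\qquad|\{c_i>k\}|\leq\frac{M_*}k.
\]
For $k<b$, apply \eqref{eq:capacity} to $g_i$ with the levels $\log2$ and $\log(1+b/k)$:
\[
\norm{\nabla g_i}{L^2}^2\geq2\pi\,\frac{\big(\log(1+b/k)-\log2\big)^2}{\log\big(4M_*/(\mu k)\big)}.
\]
As $k\to0$, the right hand side is asymptotic to $2\pi\Lambda$. Hence $\norm{\nabla g_i}{L^2}^2\geq\pi\Lambda$, provided $\kappa$ is small in terms of $R$, $\mu$ and $M_*$. The coefficient of $\Lambda$ does not depend on $R$.

\smallskip\noindent\textsc{Conclusion.} Let $D:=\min_iD_i$. Inserting \eqref{eq:drift} into \eqref{eq:Gprime}, and then using Young's inequality and Step B, we find
\[
G_k'(t)\geq\frac D2\sum_{i\in I}\norm{\nabla g_i}{L^2}^2-C\epsilon\Lambda-CR^2\geq\Big(\frac{\pi D}2-C\epsilon\Big)\Lambda-CR^2.
\]
Choose $\epsilon$ so that the bracket is at least $D$. This fixes $R$. Finally, decrease $\kappa$ until $D\log(1/\kappa)\geq CR^2+1$.
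\end{proof}

\subsection{Proof of the Liouville theorem}
\begin{proof}[Proof of Theorem \ref{thm:liouville}]
Let $0<y<Y(0)/(2N)$ and $k=\kappa y$. By \eqref{eq:slow}, Lemma \ref{lem:leak} applies on the whole interval $[-\theta/y,0]$. Since $G_k\geq0$, we obtain $G_k(0)\geq\theta/y$. Thus, for all small $k$,
\[
\sum_{i\in I}\int_Hk\log\Big(1+\frac{c_i(x,0)}k\Big)\,dx\geq\kappa\theta.
\]
The integrands are bounded by $c_i(\cdot,0)\in L^1(H)$ and tend to zero pointwise as $k\to0$. This contradicts the dominated convergence theorem.
\end{proof}

\section{$L^\infty$ bounds}\label{sec:bounds}
\begin{proof}[Proof of Theorem \ref{thm:bound}]
If the theorem fails for some $M$, there are reaction terms $f^j$ satisfying \eqref{eq:ass}, weak solutions $c^j$ of mass at most $M$, and times $s_j>0$ with
\[
Y_j(s_j)>4j\Big(1+\frac1{s_j}\Big).
\]
The interval $[s_j-2j/Y_j(s_j),s_j]$ is contained in $[s_j/2,s_j]$, on which $c^j$ is bounded. Lemma \ref{lem:doubling} gives a $j$-regular time $t_j$ with $Y_j(t_j)>4j$. In particular $\lambda_j=Y_j(t_j)^{-1/2}\to0$. By Lemma \ref{lem:zoom}(b) there is a non-trivial ancient flow on $\R^2$ or on $\R^2_+$, contrary to Theorem \ref{thm:liouville}.
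\end{proof}

\section{Optimality of the order}\label{sec:optimal}
A reaction of order greater than two can remove the repelled species before it escapes. We use this to build a positively charged steady cluster, in which a slow cation is consumed on a ring by the reaction $X_1^++2X_3^{2-}\rightleftharpoons3X_2^-$.

\begin{proof}[Proof of Theorem \ref{thm:optimal}]
Let $s=(1,-3,2)$, so that $\sum_i s_i=\sum_i z_is_i=0$, and let $(D_1,D_2,D_3)=(\delta,1,1)$ with $\delta>0$ small. Fix an integer $\ell\geq\max(3,19/\gamma)$ and a smooth non-increasing function $\chi(r)$ equal to $1$ for $r\leq2$ and to $0$ for $r\geq5/2$. Put $\varepsilon:=\lambda^{19}$.

\smallskip\noindent\textsc{Step 1} (\emph{the profile}). We seek radial functions of the form $c_i=A_ie^{-z_i\Phi}$. Prescribe $A_1:=\chi^\ell+\varepsilon$ and solve
\begin{equation}\label{eq:ode}
A_2'=-3\delta e^{-2\Phi}A_1',\qquad A_3'=2\delta e^{-3\Phi}A_1',\qquad-\frac1r(r\Phi')'=c_1-c_2-2c_3
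\end{equation}
with $\Phi(0)=\Phi'(0)=0$, $A_2(0)=\delta$ and $A_3(0)=3\cdot21^3\delta$. Write $q:=-r\Phi'$.

For $\delta=\varepsilon=0$ the problem is $-\Delta\Phi=\chi^\ell e^{-\Phi}$. On $[0,2]$ its solution is given by
\[
e^{-\Phi}=\frac{64}{(8-r^2)^2},\qquad q=\frac{4r^2}{8-r^2}.
\]
By comparison in the corresponding integral equation, these expressions remain upper bounds on $[2,5/2]$, while $q$ is non-decreasing. Hence $1\leq e^{-\Phi}<21$ on $[0,5/2]$ and $4\leq q(5/2)\leq100/7$. By continuous dependence, for all small $\delta$ and $\varepsilon$ the solution of \eqref{eq:ode} exists on $[0,5/2]$, with $1/2\leq e^{-\Phi}\leq21$ and $7/2\leq q(5/2)\leq15$. Since $A_1$ decreases by exactly $1$, the first two equations give $\delta\leq A_2,A_3\leq C\delta$.

For $r\geq5/2$ the $A_i$ are constant, with $A_1=\varepsilon$. As long as $3\leq q\leq16$, we have $r^3/C\leq e^{-\Phi}\leq Cr^{16}$. For $r\leq1/\lambda$ this gives
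\[
|q(r)-q(5/2)|\leq\int_{5/2}^r(c_1+c_2+2c_3)(r')\,r'\,dr'\leq C(\varepsilon r^{18}+\delta)\leq C(\lambda+\delta).
\]
Fix $\delta$ so small that the right hand side is less than $1/2$ for all small $\lambda$. The solution then extends to $[0,1/\lambda]$, and its mass is bounded independently of $\lambda$.

\smallskip\noindent\textsc{Step 2} (\emph{the reaction term}). By \eqref{eq:ode}, $D_i(\nabla c_i+z_ic_i\nabla\Phi)=s_i\delta e^{-\Phi}\nabla A_1$. The profile is therefore stationary for the sources
\[
F_i:=-s_i\delta\Div(e^{-\Phi}\nabla A_1).
\]
These are supported in the ring $2\leq r\leq5/2$, where $c_2$ and $c_3$ are bounded below and $c_1\geq A_1/2$. On the ring $|F_i|\leq C\chi^{\ell-2}$, and
\[
\chi^{\ell-2}\leq A_1^{1-2/\ell}\leq A_1\varepsilon^{-2/\ell}\leq A_1\lambda^{-2\gamma}.
\]
Consequently $|F_i|\leq K\min(n^2,\lambda^{-2\gamma}c_in^{1+\gamma})$ for $i=1,2,3$, with $K$ independent of $\lambda$.

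On the unit disc define $c^*(x):=\lambda^{-2}c(x/\lambda)$, $F^*(x):=\lambda^{-4}F(x/\lambda)$ and $\Phi^*(x):=\Phi(|x|/\lambda)-\Phi(1/\lambda)$. Then $n^*(0)\geq\lambda^{-2}$, the mass is unchanged, and $|F_i^*|\leq K\min\big((n^*)^2,c_i^*(n^*)^{1+\gamma}\big)$. Finally, for $c\in[0,\infty)^3$ set
\[
f_i(x,c):=F_i^*(x)\,\omega(x,c)^{2+\gamma},\qquad\omega(x,c):=\min\Big(1,\min_j\frac{c_j}{c_j^*(x)}\Big).
\]
Since $\omega\leq1$ and $\omega c_j^*\leq c_j$ for every $j$, this $f$ has the stated properties, and $(c^*,\Phi^*)$ is a steady state of \eqref{eq:model}.
\end{proof}

\section{Conclusion}\label{sec:conclusion}
In two dimensions, the balance of mass and charge is enough to bound second order electro-reaction-diffusion systems. Several questions remain. Theorem \ref{thm:optimal} shows that the universal bound fails for higher orders, but it does not exhibit blow-up in finite time. We use conservation of charge only to keep the set $I$ fixed in time, and we do not know whether it is necessary. Discontinuous diffusivities, as in \cite{GH}, would require a substitute for the integration by parts in Step A of Lemma \ref{lem:leak}. Coupling to the Navier--Stokes equations would require control of the fluid velocity in Lemma \ref{lem:tight}. In three dimensions the mass is supercritical and our argument does not apply.

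\appendix
\section{Preliminary results}\label{sec:prelim}

\subsection{Electric fields}
Let $-\Delta\Psi=\sigma$ in $\Omega$ and $\mathcal B\Psi=0$. Then $\norm{\Psi}{W^{2,p}}\leq C\norm{\sigma}{L^p}$ for $1<p<\infty$ \cite[Chapter 2]{Grisvard}. Taking $p=4/3$ and $p=4$ and using the Sobolev embedding, we obtain
\begin{equation}\label{eq:elliptic}
\norm{\Psi}{L^\infty}+\norm{\nabla\Psi}{L^4}\leq C\norm{\sigma}{L^1}^{3/4}\norm{\sigma}{L^\infty}^{1/4},\qquad\norm{\nabla^2\Psi}{L^4}\leq C\norm{\sigma}{L^1}^{1/4}\norm{\sigma}{L^\infty}^{3/4}.
\end{equation}

For $\sigma\in L^1(H)\cap L^\infty(H)$ we define
\begin{equation}\label{eq:field}
E[\sigma](x):=\frac1{2\pi}\int_{\R^2}\frac{x-y}{|x-y|^2}\,\sigma(y)\,dy,
\end{equation}
where $\sigma$ is extended oddly across $\partial H$ if $H=\R^2_+$. Splitting the integral at the radius $(\norm{\sigma}{L^1}/\norm{\sigma}{L^\infty})^{1/2}$ gives
\begin{equation}\label{eq:fieldbound}
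\norm{E[\sigma]}{L^\infty}\leq C\norm{\sigma}{L^1}^{1/2}\norm{\sigma}{L^\infty}^{1/2}.
\end{equation}
By the Hardy--Littlewood--Sobolev and Calder\'on--Zygmund inequalities, $\norm{E[\sigma]}{W^{1,4}}\leq C(\norm{\sigma}{L^{4/3}}+\norm{\sigma}{L^4})$. Moreover, $E[\sigma]$ is the only field in $W^{1,4}(H)$ with $\Div E=\sigma$, $\curl E=0$ and zero tangential component on $\partial H$. Indeed, the difference of two such fields extends by reflection to a harmonic field in $L^4(\R^2)$, which must vanish.

We need two further estimates in the half-plane. If $\sigma$ is supported in a half-disc of radius $R$ centred on $\partial H$, then
\begin{equation}\label{eq:energy}
\norm{E[\sigma]}{L^2(H)}\leq R\norm{\sigma}{L^2(H)}.
\end{equation}
To see this, write $E[\sigma]=-\nabla\Psi$ with $\Psi=0$ on $\partial H$. Then $\int_H|\nabla\Psi|^2=\int_H\sigma\Psi$, and we apply Poincar\'e's inequality in the strip $\{0<x_2<R\}$. Next, for any $\sigma\in L^1\cap L^\infty$ and $h\in W^{1,1}(H)\cap L^\infty(H)$,
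\begin{equation}\label{eq:image}
\Big|\int_HE[\sigma]\cdot\nabla h\Big|=\Big|\int_{\partial H}h\,E[\sigma]\cdot\nu-\int_H\sigma h\Big|\leq2\norm{\sigma}{L^1(H)}\norm{h}{L^\infty(H)}.
\end{equation}
Here we used that $E[\sigma]\cdot\nu$ is the integral of $\sigma$ against the Poisson kernel, so that its norm in $L^1(\partial H)$ is at most $\norm{\sigma}{L^1(H)}$.

\subsection{Parabolic estimates}
The Neumann heat semigroup $e^{t\Delta}$ is a contraction on $L^\infty$, and
\begin{equation}\label{eq:semigroup}
\norm{e^{t\Delta}\Div h}{L^\infty}\leq Ct^{-1/2}\norm{h}{L^\infty},
\end{equation}
where $\Div h$ denotes the functional $\eta\mapsto-\int h\cdot\nabla\eta$. On $H$ this follows from the explicit kernel. On $\Omega$ it is dual to the $L^1$ gradient estimate in \cite[Lemma 1.3]{Winkler}.

We use the De Giorgi--Nash estimate in the following form. Let $v$ be a bounded weak solution of $\partial_tv=\Div(D\nabla v+h)+F$ with zero flux through the boundary, where $h$ and $F$ are bounded. Then $v$ is H\"older continuous up to the lateral boundary. On a cylinder of unit size, at distance at least one from the initial time, its H\"older norm is bounded in terms of $D$ and the sup norms of $v$, $h$ and $F$. The bound is uniform over $H$ and over the dilations of $\Omega$ by factors greater than one. This follows from the interior estimate \cite[Chapter III, Theorem 10.1]{LSU} by flattening the boundary and reflecting.

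\subsection{A capacity inequality}
Let $v\in H^1(H)$ be non-negative and let $0<s<s'$ with $|\{v\geq s'\}|>0$. Then
\begin{equation}\label{eq:capacity}
2\pi(s'-s)^2\leq\norm{\nabla v}{L^2(H)}^2\,\log\frac{|\{v>s\}|}{|\{v\geq s'\}|}.
\end{equation}
For radially decreasing functions on $\R^2$, this holds with $4\pi$ in place of $2\pi$ by the Cauchy--Schwarz inequality. The general case in the plane follows from the P\'olya--Szeg\H{o} inequality \cite[Lemma 7.17]{LL}, and the case of the half-plane by even reflection.

\end{document}
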